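\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Cyc}{Cyc}
\newcommand{\mHH}{\underline{\mathrm{HH}}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\cat}{\mathsf}
\newcommand{\tw}[1]{{}^{g}{#1}}

\title[Bar resolutions and Morita invariance]{Bar resolutions and Morita invariance of equivariant Hochschild homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamyk, Gerhardt, Hess, Klang, and Kong proved that $C_n$-twisted topological Hochschild homology and twisted Hochschild homology of Green functors are Morita invariant. We give a short, direct proof. A Morita equivalence between $A$ and $B$ provides a second resolution of the bimodule $B$, besides its bar resolution, and a single functor takes these two resolutions to the twisted cyclic bar constructions of $A$ and of $B$. For Green functors, the argument needs no flatness hypothesis and produces a chain homotopy equivalence.
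\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Trace methods study algebraic $K$-theory by mapping it to Hochschild homology and its topological refinement, $\THH$. Like $K$-theory, these invariants do not distinguish between Morita equivalent rings. Both have equivariant versions, in which a generator of the cyclic group $C_n$ twists the last face of the cyclic bar construction. For $C_n$-ring spectra this gives the theory $\THH_{C_n}$ of Angeltveit, Blumberg, Gerhardt, Hill, Lawson, and Mandell \cite{ABGHLM}. For Green functors over a subgroup $H\subset C_n$ it gives the theory $\mHH_H^{C_n}$ of Blumberg, Gerhardt, Hill, and Lawson \cite{BGHL}.

The subject of this paper is the following result of Adamyk, Gerhardt, Hess, Klang, and Kong \cite[Theorems 4.2.4 and 4.3.5]{AGHKK}. We prove it, with coefficients, as Theorems \ref{thm:THH} and \ref{thm:Green}.

\begin{thm}\label{thm:main}
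Let $H$ be a subgroup of $C_n$.
\begin{enumerate}
\item If $A$ and $B$ are Morita equivalent $C_n$-ring spectra, then $\THH_{C_n}(A)\simeq\THH_{C_n}(B)$ as genuine $C_n$-spectra.
\item If $A$ and $B$ are Morita equivalent $H$-Green functors, then $\mHH_H^{C_n}(A)_i\cong\mHH_H^{C_n}(B)_i$ as $C_n$-Mackey functors for all $i$.
\end{enumerate}
\end{thm}

The proof in \cite{AGHKK} is modeled on the theory of shadows \cite{Ponto,CP}. Its authors put a model structure on objects with an automorphism and form a bicategory of derived bimodules in that model category. They prove cyclic invariance by applying the bisimplicial Dennis--Waldhausen Morita argument \cite[Proposition 6.2]{BM} and then moving the twist across a bar construction. Sun \cite{Sun} has since developed a theory of twisted shadows, which starts from an ordinary shadow and yields Morita invariance in a bicategory of twists. In a related direction, Chan, Gerhardt, and Klang \cite{CGK} use equivariant spectral categories to prove Morita invariance of a theory $\mathrm{ETHH}$, from which $\THH_{C_n}$ is recovered by taking geometric fixed points.

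We deduce Theorem \ref{thm:main} from the uniqueness of resolutions. If ${}_AM_B$ and ${}_BL_A$ form a Morita equivalence, then
\[
\Br_\bullet(L;A;M)\qquad\text{and}\qquad \Br_\bullet(B;B;B)
\]
are two resolutions of the $B$-bimodule $B$, so they are equivalent. The functor $\tw{B}\otimes_{B^e}-$ takes them to the twisted cyclic bar constructions of $A$ and of $B$. To see this, one moves the last tensor factor to the front and acts on it by $g$ (Proposition \ref{prop:rotate}).

The comparison of resolutions does not involve the twist, and the step that involves the twist is a point-set isomorphism. This separation removes the need for a homotopy theory of objects with automorphisms, for the bicategory and its associativity isomorphisms, and for the bisimplicial comparison. Morita invariance of the untwisted theories is not an input. The only property of the Mackey functor norm that we need is that it is strong monoidal. The Green functors may be arbitrary, whereas the objects of the bicategory in \cite{AGHKK} satisfy a cofibrancy condition.

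For untwisted Hochschild homology of algebras, the idea of transporting the bar resolution along an equivalence is well known. See Rickard \cite{Rickard} and, closest to our argument, Zimmermann \cite[Section 1]{Zimmermann} and Armenta--Keller \cite{AK}. The description of the twisted theories by a tensor product over the enveloping algebra appears in \cite{ABGHLM} and, for flat Green functors, in \cite[Section 2]{BGHL}. Proposition \ref{prop:rotate} is a strict counterpart, with one simplicial direction, of the twisted cyclicity maps of \cite{AGHKK} and of Beliakova--Putyra--Wehrli \cite{BPW}. The use of split resolutions in place of flatness comes from Hochschild's relative homological algebra \cite{Hochschild}. Our contribution is to show that these elementary ideas suffice for both equivariant theories.

\subsection{Organization}
Section \ref{sec:background} recalls the definitions. In Section \ref{sec:rotate}, we obtain the twisted cyclic bar construction from a two-sided bar construction. In Section \ref{sec:application}, we apply this first to ring spectra and then to Green functors.

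\subsection{Notation and Conventions}
We write $G=C_n$ and fix a generator $g$. Spectra are orthogonal $G$-spectra with the stable model structure for a complete universe. We keep the conventions of \cite[Sections 3.1 and 4.2]{AGHKK}: ring spectra are cofibrant as $G$-spectra, $\THH_{C_n}$ is regarded as a $G$-spectrum, and $|X_\bullet|$ is the Bousfield--Kan homotopy colimit of a simplicial object. We omit the fibrant replacement applied there to $|X_\bullet|$, which does not affect its homotopy type. Green functors are associative and unital.

\section{Background}\label{sec:background}

\subsection{Bar constructions}
Let $(\cat V,\otimes)$ be a cocomplete closed symmetric monoidal category. We describe maps in $\cat V$ by formulas in elements. Each variable occurs exactly once in each expression, so a formula abbreviates a composite of structure maps and symmetries, and a quotient by relations means the corresponding coequalizer.

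For a monoid $A$, a right $A$-module $L$, and a left $A$-module $M$, the \emph{two-sided bar construction} is the simplicial object
\[
\Br_q(L;A;M)=L\otimes A^{\otimes q}\otimes M.
\]
Its faces multiply adjacent factors and its degeneracies insert units. It is augmented over $L\otimes_AM$. When $L=A$ or $M=A$, inserting a unit at that end gives an extra degeneracy in $\cat V$.

A bimodule over a monoid $B$ can be viewed as either a left or a right module over $B^e=B\otimes B^{\mathrm{op}}$. For $B$-bimodules $Q$ and $P$, the object $Q\otimes_{B^e}P$ is the quotient of $Q\otimes P$ by the relations
\begin{equation}\label{eq:relations}
xb\otimes p=x\otimes bp,\qquad bx\otimes p=x\otimes pb.
\end{equation}

\begin{defn}
Let $g$ be an automorphism of a monoid $A$, and let $P$ be an $A$-bimodule. Write $\tw{P}$ for $P$ with its left action replaced by $a\otimes p\mapsto (ga)p$. The \emph{twisted cyclic bar construction} is the simplicial object
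\[
\Cyc_q(A;\tw{P})=P\otimes A^{\otimes q}.
\]
Its degeneracies insert units, the faces $d_i$ with $i<q$ multiply adjacent factors, and
\[
d_q(p\otimes a_1\otimes\cdots\otimes a_q)=(ga_q)p\otimes a_1\otimes\cdots\otimes a_{q-1}.
\]
\end{defn}

\subsection{The equivariant theories}
As a symmetric monoidal category, orthogonal $G$-spectra may be identified with orthogonal spectra with $G$-action \cite[V.1.5]{MM}. Since $G$ is abelian, $g$ acts on each of them by an equivariant map. Likewise, $g$ acts on each $G$-Mackey functor through the Weyl groups \cite[Section 2]{BGHL}. In both categories this action is a monoidal natural automorphism of the identity functor. It therefore acts on monoids by monoid automorphisms, and on every bimodule it satisfies
\begin{equation}\label{eq:semilinear}
g(amb)=(ga)(gm)(gb).
\end{equation}

For $H\subset G$, the norm $N=N_H^G$ is a strong symmetric monoidal functor from $H$-Mackey functors to $G$-Mackey functors, with respect to the box product $\bx$; see \cite{Hoyer} and \cite[Section 3.1]{BGHL}. In particular, it preserves monoids and bimodules.

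\begin{defn}[{\cite{ABGHLM,BGHL}; with coefficients, \cite[Section 4]{AGHKK}}]
For a $G$-ring spectrum $A$ and an $A$-bimodule $P$, set
\[
\THH_{C_n}(A;P)=|\Cyc_\bullet(A;\tw{P})|.
\]
For an $H$-Green functor $A$ and an $A$-bimodule $P$, set
\[
\mHH_H^G(A;P)_i=H_i\big(\Cyc_*(NA;\tw{(NP)})\big),
\]
where $X_*$ is the chain complex of $X_\bullet$, with differential $\sum(-1)^jd_j$. When $P=A$ we omit it from the notation.
\end{defn}

\begin{defn}\label{def:Morita}
Two $G$-ring spectra, or two $H$-Green functors, $A$ and $B$ are \emph{Morita equivalent} if there are an $(A,B)$-bimodule $M$ and a $(B,A)$-bimodule $L$ such that
\begin{equation}\label{eq:Morita}
|\Br_\bullet(M;B;L)|\simeq A\qquad\text{and}\qquad|\Br_\bullet(L;A;M)|\simeq B
\end{equation}
in the homotopy categories of $A$-bimodules and of $B$-bimodules. For ring spectra, $M$ and $L$ are taken to be cofibrant bimodules. For Green functors, they are simplicial bimodules, and $A$ and $B$ are viewed as constant simplicial objects.
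\end{defn}

Every Morita equivalence in the sense of \cite[Definitions 2.1.3 and 3.1.2]{AGHKK} gives such a pair. The triangle identities imposed there will not be used.

\section{Rotating the bar construction}\label{sec:rotate}

The following proposition contains the only calculation with the twist.

\begin{prop}\label{prop:rotate}
Let $A$ and $B$ be monoids in $\cat V$, and let $M$ be an $(A,B)$-bimodule. Suppose given monoid automorphisms of $A$ and $B$ and an automorphism of the object $M$, all denoted $g$, that satisfy \eqref{eq:semilinear}. For every $(B,A)$-bimodule $L$ and every $B$-bimodule $Q$, there is an isomorphism of simplicial objects
\begin{equation}\label{eq:rotate}
\tw{Q}\otimes_{B^e}\Br_\bullet(L;A;M)\;\cong\;\Cyc_\bullet\big(A;\tw{(M\otimes_BQ\otimes_BL)}\big).
\end{equation}
In particular, taking $A=M=L=B$,
\begin{equation}\label{eq:rotateB}
\tw{Q}\otimes_{B^e}\Br_\bullet(B;B;B)\;\cong\;\Cyc_\bullet(B;\tw{Q}).
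\end{equation}
\end{prop}

\begin{proof}
Write $\mathbf a=a_1\otimes\cdots\otimes a_q$, and consider the isomorphism
\begin{align*}
Q\otimes L\otimes A^{\otimes q}\otimes M&\longrightarrow M\otimes Q\otimes L\otimes A^{\otimes q},\\
x\otimes\ell\otimes\mathbf a\otimes m&\longmapsto gm\otimes x\otimes\ell\otimes\mathbf a.
\end{align*}
It carries the two relations \eqref{eq:relations} for $\tw{Q}$ to
\begin{align*}
gm\otimes xb\otimes\ell\otimes\mathbf a&=gm\otimes x\otimes b\ell\otimes\mathbf a,\\
gm\otimes(gb)x\otimes\ell\otimes\mathbf a&=(gm)(gb)\otimes x\otimes\ell\otimes\mathbf a.
\end{align*}
Because $g$ is invertible on $M$ and on $B$, these are the relations defining $(M\otimes_BQ\otimes_BL)\otimes A^{\otimes q}$. This gives \eqref{eq:rotate} in each degree. The degeneracies and the faces $d_i$ with $i<q$ involve only $\ell\otimes\mathbf a$, and have the same formulas on both sides. The last faces agree because $g(a_qm)=(ga_q)(gm)$.
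\end{proof}

\section{Application to equivariant Hochschild theories}\label{sec:application}

It remains to compare the two bar constructions in Proposition \ref{prop:rotate} when $(M,L)$ is a Morita equivalence. For spectra they realize to cofibrant models of $B$, and for Mackey functors they are relatively projective split resolutions of $B$.

\subsection{Twisted topological Hochschild homology}\label{sec:THH}
We use the following standard facts.
\begin{enumerate}
\item[(M)] Orthogonal $G$-spectra form a cofibrantly generated, simplicial, monoidal model category with cofibrant unit. Modules over a ring spectrum $E$ form a simplicial model category, with weak equivalences and fibrations created in spectra. Its generating cofibrations are the maps $E\wedge i$, for $i$ a generating cofibration of spectra \cite[III.4.2 and Section III.7]{MM}.
\item[(H)] In a simplicial model category, $|-|$ takes levelwise cofibrant simplicial objects to cofibrant objects, and levelwise weak equivalences between them to weak equivalences \cite[18.5.2, 18.5.3]{Hirschhorn}. If such an object has an augmentation with an extra degeneracy, then $|X_\bullet|\to X_{-1}$ is a weak equivalence \cite[4.2.4.1, 6.1.3.16]{Lurie}.
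\end{enumerate}
Since $|-|$ is built from colimits and tensors with simplicial sets, it commutes with relative smash products and with forgetting module structures.

\begin{lem}\label{lem:cofibrant}
Let $A$, $B$, and $E$ be $G$-ring spectra.
\begin{enumerate}
\item A cofibrant $(A,B)$-bimodule is cofibrant as a left $A$-module, as a right $B$-module, and as a spectrum.
\item If $L$ is a cofibrant left $B$-module, $X$ a cofibrant spectrum, and $M$ a cofibrant right $B$-module, then $L\wedge X\wedge M$ is a cofibrant $B$-bimodule.
\item If a right $E$-module $X$ is cofibrant as a spectrum, then $X\wedge_E-$ is a left Quillen functor from left $E$-modules to spectra.
\end{enumerate}
\end{lem}

\begin{proof}
Each part follows from the pushout-product axiom. The forgetful functors in (1) preserve colimits, and they send the generators $A\wedge i\wedge B$ to cofibrations because $A$ and $B$ are cofibrant spectra. For (2), it suffices to check pushout products of generating cofibrations \cite[Section 4.2]{Hovey}. The pushout product of $B\wedge i$, $*\to X$, and $j\wedge B$ has the form $B\wedge k\wedge B$ with $k$ a cofibration. In (3), the right adjoint is the function spectrum $F(X,-)$, which preserves fibrations and acyclic fibrations.
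\end{proof}

\begin{thm}\label{thm:THH}
Let $(M,L)$ be a Morita equivalence between $C_n$-ring spectra $A$ and $B$, and let $Q$ be a $B$-bimodule that is cofibrant as a spectrum. There are equivalences of genuine $C_n$-spectra
\[
\THH_{C_n}(A;M\wedge_BQ\wedge_BL)\simeq\THH_{C_n}(B;Q)
\qquad\text{and}\qquad
\THH_{C_n}(A)\simeq\THH_{C_n}(B).
\]
\end{thm}

\begin{proof}
The $B$-bimodules $|\Br_\bullet(L;A;M)|$ and $|\Br_\bullet(B;B;B)|$ are cofibrant by Lemma \ref{lem:cofibrant} and (H). Both are equivalent to $B$, the first by \eqref{eq:Morita} and the second by its extra degeneracy. The left Quillen functor $\tw{Q}\wedge_{B^e}-$ therefore takes them to equivalent spectra. By \eqref{eq:rotate} and \eqref{eq:rotateB}, this is the first equivalence.

For the second, take $Q=B$. We only have to replace the coefficients $M\wedge_BL$ by $A$. The augmentation $|\Br_\bullet(B;B;L)|\to L$ is a weak equivalence of cofibrant left $B$-modules. Applying the left Quillen functor $M\wedge_B-$ shows that the $A$-bimodule map
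\[
|\Br_\bullet(M;B;L)|\longrightarrow M\wedge_BL
\]
is a weak equivalence of cofibrant spectra. By \eqref{eq:Morita}, $M\wedge_BL$ and $A$ are then joined by a zigzag of weak equivalences through cofibrant $A$-bimodules. Every term of the zigzag is cofibrant as a spectrum, so by (H) the functor $\THH_{C_n}(A;-)$ takes it to a zigzag of weak equivalences.
\end{proof}

\begin{rmk}
This proof applies unchanged in any symmetric monoidal simplicial model category that satisfies (M) and whose product commutes with simplicial tensors. The automorphisms of $A$, $B$, and $M$ may be any that satisfy \eqref{eq:semilinear}. In such a category it thus also covers the twisting by an arbitrary automorphism studied in \cite[Section 4.1]{AGHKK}.
\end{rmk}

\subsection{Hochschild homology for Green functors}\label{sec:Green}
Let $B$ be a Green functor. A left $B$-module is \emph{relatively projective} if it is a retract of $B\bx Z$ for some Mackey functor $Z$. For right modules and bimodules we use $Z\bx B$ and $B\bx Z\bx B$. A \emph{split resolution} of $B$ is an augmented complex of bimodules $\cdots\to P_1\to P_0\to B$ that is contractible as a complex of Mackey functors.

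The comparison theorem of relative homological algebra \cite[Chapter IX]{MacLane} states that \emph{any two split resolutions of $B$ by relatively projective bimodules are chain homotopy equivalent as complexes of bimodules}. Indeed, $\Hom_{B^e}(B\bx Z\bx B,-)\cong\Hom(Z,-)$ takes a split resolution to an exact complex. Hence so does $\Hom_{B^e}(P,-)$ for every relatively projective $P$, and the usual induction constructs the chain maps and homotopies.

We first pass from simplicial bimodules to ordinary ones.

\begin{lem}\label{lem:strict}
If $A$ and $B$ are Morita equivalent $H$-Green functors, then there are bimodules ${}_AM_B$ and ${}_BL_A$ in $H$-Mackey functors with bimodule isomorphisms
\begin{equation}\label{eq:strict}
M\bx_BL\cong A,\qquad L\bx_AM\cong B.
\end{equation}
Any such $M$ and $L$ are relatively projective as left modules and as right modules.
\end{lem}

\begin{proof}
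The functor $H_0$ on simplicial Mackey functors is a reflexive coequalizer, so it commutes with box products. Also, $H_0|X_\bullet|$ is the coequalizer of $H_0X_1\rightrightarrows H_0X_0$. Applying $H_0$ to \eqref{eq:Morita} therefore gives \eqref{eq:strict}, with $M$ and $L$ the zeroth homology of the given simplicial bimodules.

By \eqref{eq:strict}, $M\bx_B-$ is an equivalence from left $B$-modules to left $A$-modules, with inverse $L\bx_A-$. The left module $B$ is projective, since $\Hom_B(B,X)=X(H/H)$ is exact in $X$. Its image $M$ is thus a projective $A$-module, and the epimorphism $A\bx M\to M$ splits. The other three cases are symmetric.
\end{proof}

\begin{lem}\label{lem:norm}
The norm $N=N_H^G$ preserves relatively projective modules. If $X$ is a right $B$-module, $Y$ is a left $B$-module, and one of them is relatively projective, then the natural map
\[
NX\bx_{NB}NY\longrightarrow N(X\bx_BY)
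\]
is an isomorphism. It respects any further left action on $X$ or right action on $Y$.
\end{lem}

\begin{proof}
The first claim holds because $N(B\bx Z)\cong NB\bx NZ$ and functors preserve retracts. The displayed map is induced by $NX\bx NY\cong N(X\bx Y)\to N(X\bx_BY)$, so it respects outer actions. For $Y=B\bx Z$ it is the isomorphism $NX\bx NZ\cong N(X\bx Z)$. By naturality it is an isomorphism for retracts of such $Y$. The argument for $X$ is the same.
\end{proof}

\begin{thm}\label{thm:Green}
Let $A$ and $B$ be Morita equivalent $H$-Green functors, and let $M$ and $L$ satisfy \eqref{eq:strict}. For every $B$-bimodule $Q$ and all $i$, there are isomorphisms of $G$-Mackey functors
\[
\mHH_H^G(A;M\bx_BQ\bx_BL)_i\cong\mHH_H^G(B;Q)_i
\qquad\text{and}\qquad
\mHH_H^G(A)_i\cong\mHH_H^G(B)_i.
\]
They are induced by chain homotopy equivalences.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:strict} and \ref{lem:norm}, $NM$ and $NL$ are relatively projective on each side, and there are bimodule isomorphisms
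\begin{equation}\label{eq:normed}
NL\bx_{NA}NM\cong NB,\qquad NM\bx_{NB}NQ\bx_{NB}NL\cong N(M\bx_BQ\bx_BL).
\end{equation}
Consider the augmented complex of $NB$-bimodules
\[
\Br_*(NL;NA;NM)\longrightarrow NL\bx_{NA}NM\cong NB.
\]
Each term $NL\bx(NA)^{\bx q}\bx NM$ is a relatively projective bimodule, because $NL$ and $NM$ are relatively projective over $NB$. As a complex of Mackey functors, the augmented complex is functorial in the left $NA$-module $NM$. It is therefore a retract of the corresponding complex for a module $NA\bx Z$, which is contracted by an extra degeneracy. So it is a split resolution of $NB$ by relatively projective bimodules.

The same is true of $\Br_*(NB;NB;NB)$, and hence the two complexes are chain homotopy equivalent. Apply the additive functor $\tw{(NQ)}\bx_{(NB)^e}-$. By Proposition \ref{prop:rotate} and \eqref{eq:normed}, the result is a chain homotopy equivalence
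\[
\Cyc_*\big(NA;\tw{N(M\bx_BQ\bx_BL)}\big)\simeq\Cyc_*\big(NB;\tw{(NQ)}\big).
\]
Taking homology gives the first isomorphism. The second is the case $Q=B$, by \eqref{eq:strict}.
\end{proof}

\end{document}
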